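\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\PE{\mathbb{E}}
\def\rset{\mathbb{R}}
\def\1{\mathbf{1}}
\def\bt{\boldsymbol{t}}
\def\bd{\boldsymbol{\delta}}
\def\btau{\boldsymbol{\tau}}
\DeclareMathOperator*{\med}{med}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A one-step proof of the convergence rates for change-points\\ in the mean of an AR(1) process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakar, Lebarbier, L\'evy-Leduc and Robin locate changes in the mean of an AR(1) process by applying least squares to a series that has been decorrelated with an estimated coefficient. Their main theorem states that the change-point fractions then converge at rate $n^{-1}$ and the levels at rate $n^{-1/2}$. We give a short and elementary proof of this theorem, under a second moment condition on the innovations. Both rates follow from one inequality, which bounds the distance between the fitted and the true signal in terms of itself. There is no preliminary consistency step and no comparison with the case of a known coefficient. The same inequality gives the consistency of the penalized estimator of the number of changes. We also give a direct proof of the central limit theorem for the robust estimator of the coefficient, with a corrected variance.
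\end{abstract}

\noindent\textit{MSC:} 62M10, 62F12, 62F35.\\
\textit{Keywords:} autoregression, change-points, least squares, maximal inequality, rates of convergence.

\section{Introduction}

Series whose mean shifts at unknown times are common in genomics \cite{picard}, geodesy \cite{williams} and climatology \cite{lu}. Their noise is often serially correlated, and it is natural to remove this correlation before looking for the shifts.

The convergence rates of least-squares change-point estimators are classical. They were obtained in \cite{YA} for independent observations, in \cite{BP} for regression models and in \cite{LM} for a wide class of dependent noises. Quasi-likelihood estimators are studied in \cite{BKW}, where the rates require four moments. These proofs have two stages: consistency is established first, and a second analysis of the criterion near the true segmentation gives the rate $n^{-1}$. The non-asymptotic approach of \cite{GA} gives the rate $(\log n)/n$ for bounded independent data.

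We work in the setting of Chakar, Lebarbier, L\'evy-Leduc and Robin \cite{CLLR}. Fix $0=\tau_0^\star<\dots<\tau_{m^\star+1}^\star=1$ and real numbers $\mu_0^\star,\dots,\mu_{m^\star}^\star$ with $\mu_k^\star\neq\mu_{k-1}^\star$. Put $t_k^\star=\lfloor n\tau_k^\star\rfloor$, let $\mu(i)=\mu_k^\star$ for $t_k^\star<i\le t_{k+1}^\star$, and let $\mu(0)=\mu_0^\star$. The observations $y_0,\dots,y_n$ are given by
\begin{equation}\label{eq:y}
y_i=\mu(i)+\eta_i\;,\qquad \eta_i=\rho^\star\eta_{i-1}+\epsilon_i\;,
\end{equation}
where $|\rho^\star|<1$. The procedure of \cite{CLLR} computes an estimator $\overline\rho_n$ of $\rho^\star$ and then fits a step function to $(y_i-\overline\rho_ny_{i-1})$, which can be done exactly by dynamic programming \cite{AL}. The main theorem of that paper (its Propositions 2 and 3; all our references are to the arXiv version) says that the classical rates are preserved whenever $\overline\rho_n$ is $\sqrt n$-consistent. Its proof takes nine lemmas and imports the estimates for both stages from \cite{LM}. An AR($p$) version is given in \cite{Chakar}.

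Our aim is to prove this theorem from first principles and in one stage. We show that the Euclidean distance $H$ between the fitted and the true step function satisfies
\begin{equation}\label{eq:idea}
H^2\le O_P(1)\,\bigl(H+H^{1+\alpha}\bigr)+o_P(1)\,H^2\qquad\text{for some }0<\alpha<1\;.
\end{equation}
Hence $H=O_P(1)$, which contains both rates. Two observations lead to \eqref{eq:idea}. First, the error in $\overline\rho_n$, the spikes that decorrelation creates at the change-points and the averages of the noise over the true segments add up to a vector of norm $O_P(1)$. The Cauchy--Schwarz inequality handles all three at once. Second, the partial sums of the remaining noise vanish at the true change-points, so their values at the fitted change-points are controlled by $H$. This holds for every segmentation with $m^\star$ change-points, however far it is from the true one.

The ingredients are known. Comparing the criterion at its minimizer and at the truth is the usual basic inequality of least squares \cite{vdG}. Lemma \ref{lem:max} below is an inequality of H\'ajek--R\'enyi type \cite{HR}, proved by the dyadic argument of Rademacher and Menshov. Such inequalities were applied to change-points in \cite{Bai,LM}. Lemma \ref{lem:geom} is, up to its constant, a deterministic bound of \cite{LM}; see also \cite[Section 6.2]{GA}. Our contribution is to combine them into \eqref{eq:idea}.

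Section \ref{sec:rho} deals with the robust estimator of $\rho^\star$. Section \ref{sec:cp} states the main theorem and Section \ref{sec:sel} treats an unknown number of changes. The proofs are in the Appendix. The whole proof of the main theorem is in Section \ref{app:main}, which can be read independently of the other two proofs.

\section{Robust estimation of $\rho^\star$}\label{sec:rho}

The main theorem accepts any $\sqrt n$-consistent estimator of $\rho^\star$. The one proposed in \cite{CLLR} for Gaussian data is
\[
\widetilde\rho_n=\Bigl(\med_{0\le i\le n-2}|y_{i+2}-y_i|\Big/\med_{0\le i\le n-1}|y_{i+1}-y_i|\Bigr)^2-1\;.
\]
Let $\varphi$ be the standard Gaussian density and $q$ its upper quartile.

\begin{prop}\label{prop:rho}
In \eqref{eq:y}, let $(\eta_i)_{i\in\mathbb Z}$ be stationary, with i.i.d.\ $\mathcal N(0,\sigma^{\star2})$ innovations and $\sigma^\star>0$. Put $s_1=\sigma^\star\sqrt{2/(1+\rho^\star)}$, $s_2=\sigma^\star\sqrt2$ and
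\[
\Psi_i=\frac{1+\rho^\star}{q\,\varphi(q)}\Bigl(\1_{\{|\eta_{i+1}-\eta_i|\le qs_1\}}-\1_{\{|\eta_{i+2}-\eta_i|\le qs_2\}}\Bigr)\;.
\]
Then $\sqrt n(\widetilde\rho_n-\rho^\star)$ converges in distribution to $\mathcal N\bigl(0,\sum_{i\in\mathbb Z}\PE[\Psi_0\Psi_i]\bigr)$.
\end{prop}

This is proved in Section \ref{app:rho}.

\begin{remark}
In \cite[Proposition 1]{CLLR} the constant in front of the indicators is $2\sigma^{\star2}q/\varphi(q)$. It must be divided by $q^2s_1^2$, the limit of the squared median in the denominator of $\widetilde\rho_n$. Indeed, $\widetilde\rho_n$ is scale invariant, so its limiting variance cannot depend on $\sigma^\star$.
\end{remark}

\section{Estimation of the change-points and of the levels}\label{sec:cp}

Here $m^\star$ is known. As in \cite{CLLR}, we consider both \eqref{eq:y} and the model
\begin{equation}\label{eq:z}
z_i-\mu(i)=\rho^\star\bigl(z_{i-1}-\mu(i)\bigr)+\epsilon_i\;,\qquad 1\le i\le n\;,
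\end{equation}
in which the mean moves gradually to each new value. We write $v$ for either $y$ or $z$. We assume only that $v_0$ is a fixed square integrable random variable and that, for some constant $\sigma^\star$,
\begin{equation}\label{eq:noise}
\PE\Bigl[\Bigl(\sum_{a<i\le b}\epsilon_i\Bigr)^2\Bigr]\le\sigma^{\star2}(b-a)\;,\qquad 0\le a<b\le n\;.
\end{equation}
This holds for centered uncorrelated innovations with bounded variances. It therefore covers the Gaussian and the non-Gaussian cases of \cite{CLLR}.

A segmentation with $m$ change-points is a sequence of integers $\bt=(0=t_0<\dots<t_{m+1}=n)$. Let $\mathcal A_{n,m}$ be the set of those whose segments all have length at least $\Delta_n$, where
\begin{equation}\label{eq:Delta}
\Delta_n/n\to0\qquad\text{and}\qquad \Delta_n/n^{\alpha}\to\infty\quad\text{for some }\alpha>0\;.
\end{equation}
For $\bd\in\rset^{m+1}$, the criterion is
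\[
SS_m(v,\rho,\bd,\bt)=\sum_{k=0}^m\ \sum_{t_k<i\le t_{k+1}}(v_i-\rho v_{i-1}-\delta_k)^2\;.
\]
The true levels of the decorrelated series are $\delta_k^\star=(1-\rho^\star)\mu_k^\star$.

\begin{prop}[Main theorem; {\cite[Propositions 2 and 3]{CLLR}}]\label{prop:main}
Let $v$ follow \eqref{eq:y} or \eqref{eq:z}, and assume \eqref{eq:noise} and \eqref{eq:Delta}. Let $\overline\rho_n$ be any random variables such that $\overline\rho_n-\rho^\star=O_P(n^{-1/2})$. Let $(\widehat\bd,\widehat\bt)$ minimize $SS_{m^\star}(v,\overline\rho_n,\cdot,\cdot)$ over $\rset^{m^\star+1}\times\mathcal A_{n,m^\star}$, and put $\widehat\btau=\widehat\bt/n$. Then, in Euclidean norm,
\[
\|\widehat\btau-\btau^\star\|=O_P(n^{-1})\;,\qquad\|\widehat\bd-\bd^\star\|=O_P(n^{-1/2})\;.
\]
\end{prop}

This is proved in Section \ref{app:main}. It follows that $\widehat\delta_k/(1-\overline\rho_n)$ estimates $\mu_k^\star$ at rate $n^{-1/2}$.

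\begin{remark}
The proof in \cite{CLLR} bounds the effect of $\overline\rho_n$ on the criterion divided by $n$ by $O_P(n^{-1/2})$, uniformly in $\bt$. In its Lemma 12, this error is absorbed by a lower bound on the deterministic part $K_n$ of that criterion which does not depend on $n$. However, $K_n=O(n^{-1})$ when $\bt$ is at bounded distance from $\bt^\star$, so this step needs a finer estimate. The issue does not arise below, because we bound the effect of $\overline\rho_n$ by a multiple of $H$.
\end{remark}

\section{Choice of the number of change-points}\label{sec:sel}

When $m^\star$ is unknown, fix $m_{\max}\ge m^\star$ and let $\widehat m$ minimize
\[
\frac1n\min_{\bd\in\rset^{m+1},\;\bt\in\mathcal A_{n,m}}SS_m(v,\overline\rho_n,\bd,\bt)+\beta_nm\qquad\text{over }0\le m\le m_{\max}\;.
\]

\begin{prop}[{\cite[Propositions 4 and 5]{CLLR}}]\label{prop:sel}
In addition to the assumptions of Proposition \ref{prop:main}, suppose that the $\epsilon_i$ are independent and centered, and that $\beta_n\to0$, $\sqrt n\,\beta_n\to\infty$ and $\Delta_n\beta_n\to\infty$. Then $P(\widehat m=m^\star)\to1$.
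\end{prop}

This is deduced in Section \ref{app:sel} from the lemmas used for the main theorem. We do not consider the modified BIC, which is also studied in \cite{CLLR}.

\section{Conclusion}

The rates for the change-points and for the levels are two consequences of one fact: the fitted step function stays within distance $O_P(1)$ of the true one. This fact can be proved directly, and it is unaffected by any perturbation of the data of norm $O_P(1)$, even one that depends on the noise. Replacing $\rho^\star$ by a $\sqrt n$-consistent estimator is such a perturbation, and so is passing from \eqref{eq:z} to \eqref{eq:y}.

\appendix

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:rho}}\label{app:rho}

We use the classical inversion argument for sample quantiles \cite{Ghosh} and two facts about Gaussian variables.
\begin{itemize}
\item[(a)] Let $(X_i)$ be a centered stationary Gaussian sequence in $\rset^d$ with absolutely summable covariances. If $\PE\psi(X_0)=0$ and $\PE\psi(X_0)^2<\infty$, then $n^{-1/2}\sum_{i=0}^{n-1}\psi(X_i)$ converges in distribution to $\mathcal N(0,\sum_{i\in\mathbb Z}\PE[\psi(X_0)\psi(X_i)])$ \cite[Theorem 4]{Arcones}.
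\item[(b)] If $(X,Y)$ is a Gaussian pair with standard marginals and $\PE\psi(X)^2<\infty$, then $|\Cov(\psi(X),\psi(Y))|\le|\PE[XY]|\Var\psi(X)$ \cite{Gebelein}.
\end{itemize}

For $j=1,2$, the variables $\xi_{j,i}=(\eta_{i+j}-\eta_i)/s_j$ are standard Gaussian, with geometrically decaying covariances. Put
\[
U_j(u)=\frac1{\sqrt n}\sum_{i=0}^{n-1}\Bigl(\1_{\{|\xi_{j,i}|\le q+u/\sqrt n\}}-\frac12\Bigr)\;.
\]
By (a) and the Cram\'er--Wold device, $(U_1(0),U_2(0))$ converges in distribution to a centered Gaussian vector $(G_1,G_2)$. For fixed $u$, the mean of $U_j(u)-U_j(0)$ tends to $2\varphi(q)u$. Each summand of this difference has variance $O(n^{-1/2})$, so by (b) the difference also has variance $O(n^{-1/2})$. Thus $U_j(u)=U_j(0)+2\varphi(q)u+o_P(1)$.

Let $M_j$ be the median of the numbers $|y_{i+j}-y_i|/s_j$, $0\le i\le n-j$. All but at most $2m^\star$ of them are equal to $|\xi_{j,i}|$. With $K=2m^\star+1$, we therefore have
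\[
\{U_j(u)>K/\sqrt n\}\subset\{\sqrt n(M_j-q)\le u\}\subset\{U_j(u)\ge-K/\sqrt n\}\;.
\]
It follows that $\sqrt n(M_1-q,M_2-q)$ converges in distribution to $-(G_1,G_2)/(2\varphi(q))$. Since $1+\widetilde\rho_n=(1+\rho^\star)M_2^2/M_1^2$, the delta method shows that $\sqrt n(\widetilde\rho_n-\rho^\star)$ converges in distribution to $(1+\rho^\star)(G_1-G_2)/(q\varphi(q))$. By (a), this variable has the stated variance. \qed

\subsection{Proof of Proposition \ref{prop:main}}\label{app:main}

Vectors are indexed by $1\le i\le n$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the unnormalized Euclidean norm and inner product. Let $x_i=v_i-\overline\rho_nv_{i-1}$. To a pair $(\bd,\bt)$ we associate the step vector $g$ equal to $\delta_k$ on $(t_k,t_{k+1}]$, so that $SS_m(v,\overline\rho_n,\bd,\bt)=\|x-g\|^2$. Let $f$ be the step vector of $(\bd^\star,\bt^\star)$, and put
\[
H=\|g-f\|\;,\qquad
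D=\begin{cases}\max_k|t_k-t_k^\star|&\text{if }m=m^\star\;,\\ n&\text{if }m<m^\star\;.\end{cases}
\]
Let $L$ be the length of the shortest true segment. Since $L/n$ has a positive limit, we may assume that $L\ge\max(2,\Delta_n)$. In particular $\bt^\star\in\mathcal A_{n,m^\star}$. We need three lemmas.

\begin{lemma}\label{lem:max}
Under \eqref{eq:noise}, for every $\gamma>1/2$, the second moment of $\max_{1\le\ell\le n}\ell^{-\gamma}|\epsilon_1+\dots+\epsilon_\ell|$ is bounded by a constant that depends only on $\gamma$ and $\sigma^\star$.
\end{lemma}

\begin{lemma}\label{lem:dec}
Let $\overline\epsilon$ be the vector obtained by averaging $\epsilon$ over each true segment. Put $e=\epsilon-\overline\epsilon$ and $W(t)=\sum_{1\le i\le t}e_i$. Then $x=f+e+r$ with $\|r\|=O_P(1)$. Moreover, for every $\gamma>1/2$, there is $B_n=O_P(1)$ such that
\[
|W(t)|\le B_n|t-t_k^\star|^\gamma\qquad\text{for all }0\le t\le n\text{ and }0\le k\le m^\star+1\;.
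\]
\end{lemma}

\begin{lemma}\label{lem:geom}
There is a constant $C$, independent of $n$, such that $D\le CH^2$ for every $(\bd,\bt)$ with $m\le m^\star$ change-points.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:max}]
Fix $1/2<\theta<\gamma$. For $i\ge1$ and $j\ge0$ with $i2^j\le n$, let $S_{i,j}$ be the sum of $\epsilon$ over the block $((i-1)2^j,i2^j]$. Define $Z\ge0$ by $Z^2=\sum_{i,j}(i2^j)^{-2\theta}S_{i,j}^2$. By \eqref{eq:noise},
\[
\PE Z^2\le\sigma^{\star2}\sum_{i\ge1}i^{-2\theta}\sum_{j\ge0}2^{j(1-2\theta)}<\infty\;.
\]
The binary expansion of $\ell$ splits $(0,\ell]$ into at most $1+\log_2\ell$ blocks, and each of them has $|S_{i,j}|\le Z\ell^\theta$. It remains to note that $(1+\log_2\ell)\ell^{\theta-\gamma}$ is bounded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dec}]
Both models can be written
\[
v_i=\rho^\star v_{i-1}+f_i+d_i+\epsilon_i\;,
\]
with $d_i=\rho^\star(\mu(i)-\mu(i-1))$ in \eqref{eq:y} and $d_i=0$ in \eqref{eq:z}. Hence
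\[
r_i=d_i+\overline\epsilon_i+(\rho^\star-\overline\rho_n)v_{i-1}\;.
\]
The norm $\|d\|$ does not depend on $n$, and $\PE\|\overline\epsilon\|^2\le(m^\star+1)\sigma^{\star2}$ by \eqref{eq:noise}. As $|\rho^\star|<1$, the recursion and Minkowski's inequality show that $\PE v_i^2$ is bounded uniformly in $i$ and $n$. Therefore $(\rho^\star-\overline\rho_n)^2\sum_iv_{i-1}^2=O_P(n^{-1})\,O_P(n)$, and $\|r\|=O_P(1)$.

Since $W(t_k^\star)=0$, the number $|W(t)|$ is the absolute value of the sum of $\epsilon-\overline\epsilon$ over the $\ell=|t-t_k^\star|$ indices between $t_k^\star$ and $t$. The contribution of $\overline\epsilon$ is at most $\|\overline\epsilon\|\sqrt\ell\le\|\overline\epsilon\|\ell^\gamma$. The contribution of $\epsilon$ is at most $O_P(1)\,\ell^\gamma$, uniformly in $t$ and $k$. This is Lemma \ref{lem:max} applied to $\epsilon$ read forwards and backwards from each of the finitely many $t_k^\star$; these sequences again satisfy \eqref{eq:noise}.
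\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:geom}]
We may assume that $D\ge1$. Let $\ell=\min(D,\lfloor L/2\rfloor)$. The open intervals $(t_k^\star-\ell,t_k^\star+\ell)$, $1\le k\le m^\star$, are disjoint. If each of them contained a change-point of $\bt$, then $m=m^\star$ and the $k$th interval would contain $t_k$ for every $k$, which contradicts $D\ge\ell$. So one of them contains none, and for this $k$ the vector $g$ is constant on $(t_k^\star-\ell,t_k^\star+\ell]$. On that set, $f$ takes each of the values $\delta_{k-1}^\star$ and $\delta_k^\star$ exactly $\ell$ times. With $\lambda=\min_k|\delta_k^\star-\delta_{k-1}^\star|>0$, and because $D\le n$, we get
\[
H^2\ge\frac{\lambda^2}2\,\ell\ge\frac{\lambda^2}2\,\frac{\lfloor L/2\rfloor}n\,D\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Consider first any $m$, any $\bd\in\rset^{m+1}$ and any $\bt\in\mathcal A_{n,m}$. Every segment of $\bt$ contains an index $i$ with $|g_i-f_i|\le H/\sqrt{\Delta_n}$, so $|\delta_k|\le\|f\|_\infty+H/\sqrt{\Delta_n}$ for all $k$. Also $\langle e,f\rangle=0$, so that
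\[
\langle e,g-f\rangle=\sum_{k=0}^m\delta_k\bigl(W(t_{k+1})-W(t_k)\bigr)\;.
\]
Since $\|x-g\|^2-\|x-f\|^2=H^2-2\langle e+r,g-f\rangle$, we obtain
\begin{equation}\label{eq:key}
\|x-g\|^2-\|x-f\|^2\ge H^2-2\|r\|H-4(m+1)\Bigl(\|f\|_\infty+\frac H{\sqrt{\Delta_n}}\Bigr)\max_k|W(t_k)|\;.
\end{equation}

Now take $(\bd,\bt)=(\widehat\bd,\widehat\bt)$, so that the left-hand side is at most $0$. Decreasing $\alpha$ in \eqref{eq:Delta} if necessary, assume $\alpha<1$, and put $\gamma=(1+\alpha)/2$. Lemma \ref{lem:dec} gives $\max_k|W(\widehat t_k)|\le B_nD^\gamma$. Lemma \ref{lem:geom} and the trivial bound $D\le n$ give
\[
D^\gamma\le C^\gamma H^{1+\alpha}\qquad\text{and}\qquad D^\gamma\le n^{\alpha/2}\sqrt C\,H\;.
\]
In \eqref{eq:key}, use the first bound for the term with $\|f\|_\infty$ and the second for the term with $H/\sqrt{\Delta_n}$. This yields
\[
H^2\le A_n\Bigl(H+H^{1+\alpha}+\sqrt{n^\alpha/\Delta_n}\;H^2\Bigr)\;,\qquad\text{where }A_n=O_P(1)\;,
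\]
which is \eqref{eq:idea}. By \eqref{eq:Delta}, $A_n\sqrt{n^\alpha/\Delta_n}\le1/2$ with probability tending to one. On this event, either $H\le1$ or $H^{1-\alpha}\le4A_n$. Hence $H=O_P(1)$.

By Lemma \ref{lem:geom}, $D=O_P(1)$, and so $|\widehat\tau_k-\tau_k^\star|\le(D+1)/n=O_P(n^{-1})$. Finally, the $k$th fitted segment and the $k$th true segment share at least $L-2D$ indices, so that $(L-2D)(\widehat\delta_k-\delta_k^\star)^2\le H^2$. As $L/n$ has a positive limit, $\widehat\delta_k-\delta_k^\star=O_P(n^{-1/2})$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sel}}\label{app:sel}

We keep the notation of Section \ref{app:main}. Kolmogorov's inequality states that $P(\max_{t\le n}|\sum_{i\le t}\epsilon_i|\ge a)\le n\sigma^{\star2}/a^2$ for $a>0$. Hence
\[
\max_t|W(t)|\le\max_t\Bigl|\sum_{i\le t}\epsilon_i\Bigr|+\sqrt n\,\|\overline\epsilon\|=O_P(\sqrt n)\;.
\]
Insert this in \eqref{eq:key}, and apply $aH\le H^2/4+a^2$ to the two terms that are linear in $H$. Simultaneously for all $m\le m_{\max}$, all $\bd$ and all $\bt\in\mathcal A_{n,m}$, we get
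\[
\|x-g\|^2-\|x-f\|^2\ge H^2/2-R_n\;,\qquad R_n=O_P(\sqrt n+n/\Delta_n)=o_P(n\beta_n)\;.
\]
The selected fit has a penalized criterion no larger than that of $f$, so it satisfies
\[
H^2/2\le R_n+n\beta_n(m^\star-\widehat m)\;.
\]
If $\widehat m>m^\star$, this forces $R_n\ge n\beta_n$. If $\widehat m<m^\star$, Lemma \ref{lem:geom} gives $n/(2C)\le R_n+n\beta_nm^\star$, whose right-hand side is $o_P(n)$. Both events have probability tending to zero. \qed

\end{document}
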